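\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}

\title{Separation of variables for conformally flat spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all orthogonal coordinates in which the Laplace equation of a flat space of any dimension $n\ge4$ and any signature admits $R$-separation, and prove that over $\C$ they are limits of confocal cyclidic coordinates. The same explicit formula gives all non-orthogonal separating systems without null coordinates, both for conformally flat structures and for metrics of constant curvature. In Lorentzian signature, the remaining systems are shown to come from the free Schr\"odinger equation.
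\end{abstract}

{\bf MSC classes:} 70H20, 37J35, 35J05, 53B30, 53C18

\tableofcontents

\section{Introduction}

Toroidal harmonics become products of functions of one variable only after a common factor $R$ has been removed. This more flexible form of separation of variables, called $R$-separation, is the natural one for the Laplace and wave equations, because it respects their conformal symmetry. To find the coordinates in which it occurs is an old problem of potential theory.

We work locally, either over $\K=\R$ with smooth metrics of arbitrary signature, or over $\K=\C$ with holomorphic metrics. The second setting covers, by complexification, real-analytic metrics with complex conjugate coordinates. Coordinates are {\it separating} for a metric $g$ if the geodesic Hamilton--Jacobi equation has a complete integral which is a sum of functions of the individual coordinates. They are {\it conformally separating} if they are separating for $g$ multiplied by some nowhere vanishing function. This is the condition for separation of the Hamilton--Jacobi equation of null geodesics \cite{BCR}. Orthogonal coordinates in which the Laplace equation of a flat metric is $R$-separable are conformally separating \cite[\S2]{CCM}.

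By a theorem of Benenti \cite{Ben80,Ben97}, see also \cite{KM81a}, every separating system is equivalent (has the same complete integral) to a system $(x_1,\dots,x_m,y)$, with $y\in E=\K^r$ and $m+r=n$, in which
\begin{equation}\label{eq:benenti}
g^{-1}=\sum_{i=1}^m\varphi_i(x)\bigl(\varepsilon_i\,\partial_i^2+2\,\partial_i\cdot\xi_i(x_i)+a_i(x_i)\bigr),
\qquad \sum_{i=1}^m\varphi_i\, s_{il}(x_i)=\delta_{l1}.
\end{equation}
Here $(s_{il})$ is an invertible (St\"ackel) matrix, $\xi_i\in E$ and $a_i\in S^2E$. For each $i$, either $\varepsilon_i=1$ and $\xi_i=0$, or $\varepsilon_i=0$. In the second case $x_i$ is a {\it null coordinate}. The coordinates $y$ are {\it ignorable}. We always use this form, and leave aside the case $m=0$ of a constant metric. If there are no null coordinates, then
\begin{equation}\label{eq:form}
g=\sum_{i=1}^m g_i(x)\,\dd x_i^2+g_0(x)(\dd y,\dd y)
\end{equation}
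with a symmetric matrix $g_0$. Orthogonal coordinates correspond to $r=0$.

The basic conformally flat example goes back to Darboux \cite{Darboux} and B\^ocher \cite{Bocher}:
\begin{equation}\label{eq:bocher}
g=\sum_{i=1}^n\frac{\prod_{j\ne i}(x_i-x_j)}{P(x_i)}\,\dd x_i^2,\qquad \deg P\le n+2 .
\end{equation}
If $P$ has $n+2$ simple roots, the coordinate hypersurfaces are confocal cyclides. B\^ocher obtained further systems from this one by limit processes, which raises the question whether there are any others. Conformally flat St\"ackel metrics were studied by Eisenhart \cite{E35}. Complete lists were obtained for $n=3$ by Boyer, Kalnins and Miller \cite{BoKM}, and for $n=4$ by Kalnins and Miller \cite{KM78,KM81b}. We know of no classification for $n\ge5$, even for orthogonal coordinates in Euclidean space.

More is known about the narrower problem in which no conformal factor is allowed and $g$ has constant curvature. The Riemannian case is due to Kalnins and Miller \cite{Kalnins}. For orthogonal coordinates in arbitrary signature, a list was proposed in \cite{KMR}, a recursive description was established by Rajaratnam and McLenaghan \cite{RM}, and Bolsinov, Konyaev and Matveev \cite{BKM} proved that the list is complete and made it explicit. The non-orthogonal case in indefinite signature is named as open in \cite[\S1]{BDMN}.

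The present paper treats both problems at once. Its results are the following.
\begin{itemize}
\item All conformally separating systems \eqref{eq:form} of conformally flat metrics are given by one formula, whose parameters are essentially unique (Theorems \ref{thm:main} and \ref{thm:unique}).
\item The same holds for separating systems \eqref{eq:form} of constant curvature metrics (Theorem \ref{thm:cc}). The case $r=0$ is the classification of \cite{BKM}, which our proof does not use.
\item B\^ocher's method gives all orthogonal systems in every dimension (Theorem \ref{thm:bocher}), and the Laplace equation is $R$-separable in all the systems of our list (Theorem \ref{thm:laplace}).
\item Null coordinates do not exist in Riemannian signature. In Lorentzian signature they reduce to a solved problem (Theorem \ref{thm:null}).
\end{itemize}
We do not classify systems with null coordinates in signature $(p,q)$ with $p,q\ge2$, or over $\C$.

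As in \cite{E34,E35,BKM}, the proof starts by comparing the separability equations with the curvature equations. The partial order on the coordinates used in \cite{BKM} is not conformally invariant. We replace it by conformally invariant forms $T_{ij}\,\dd x_i\dd x_j$, which lead to an unrooted tree of lines. For the round sphere, a link between separating coordinates and trees of rational curves was discovered by Sch\"obel and Veselov \cite{SV}. The argument of \S\ref{sec:poly} adapts an idea from the theory of geodesically equivalent metrics \cite{BKiM}, that of commuting the curvature operator with a compatible $(1,1)$-tensor.

\subsection{Description of conformally separating coordinates}\label{sec:data}

Our metrics are built from the following data.
\begin{enumerate}
\item A partition of $\{1,\dots,m\}$ into {\it blocks} $\alpha=1,\dots,B$ of sizes $n_\alpha\ge1$.
\item A {\it tree of lines}, by which we mean a connected union $C=C_1\cup\dots\cup C_B\subset\K^B$ of lines, one parallel to each coordinate axis:
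$$C_\alpha=\{z\in\K^B\mid z_\beta=\lambda_{\beta\alpha}\ \text{ for all }\beta\ne\alpha\}.$$
We write $\alpha\ni q$ if $q\in C_\alpha$, denote by $d_q$ the number of lines through $q$, and call $q$ a {\it junction} if $d_q\ge2$.
\item Nonzero polynomials $P_\alpha$ with $\deg P_\alpha\le n_\alpha+2$.
\item A nondegenerate symmetric form $\langle\,,\rangle$ on $E$ and self-adjoint operators $Z_1,\dots,Z_B$ such that $(Z_\alpha-\lambda_{\alpha\beta})(Z_\beta-\lambda_{\beta\alpha})=0$ for all $\alpha\ne\beta$.
\end{enumerate}
The operators $Z_\alpha$ commute, and by Lemma \ref{lem:tree} their joint eigenvalues $q$ lie on the complexification of $C$. Let $E_q$ be the joint generalised eigenspaces. For an operator $A$ put $A^{(1)}=A\otimes1$ and $A^{(2)}=1\otimes A$. For a polynomial $P$ put $P[s,t]=\frac{P(s)-P(t)}{s-t}$, which is again a polynomial. The data are {\it admissible} if the following conditions hold.
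\begin{itemize}
\item[(i)] If two lines $C_\alpha$, $C_\beta$ meet at $q$, then $P_\alpha(q_\alpha)=P_\beta(q_\beta)=0$ and $P_\alpha'(q_\alpha)+P_\beta'(q_\beta)=0$.
\item[(ii)] $P_\alpha(Z_\alpha)=0$ for all $\alpha$.
\item[(iii)] For each joint eigenvalue $q$, the operator $\Gamma_q=P_\alpha[Z_\alpha,q_\alpha]|_{E_q}$ is the same for all $\alpha\ni q$, and
$$\sum_{\alpha\ni q}P_\alpha[Z_\alpha^{(1)},Z_\alpha^{(2)}]=(d_q-1)\bigl(\Gamma_q^{(1)}+\Gamma_q^{(2)}\bigr)\quad\text{on }\Lambda^2E_q .$$
\end{itemize}
In the orthogonal case only (i) is present. Put
$$\sigma_\alpha(t)=\prod_{i\in\alpha}(t-x_i),\qquad \Sigma(z)=\prod_\alpha\sigma_\alpha(z_\alpha),\qquad w_\alpha=\prod_{\beta\ne\alpha}\sigma_\beta(\lambda_{\beta\alpha}),$$
and consider, wherever it is finite and nondegenerate, the metric
\begin{equation}\label{eq:G}
G=\sum_{\alpha=1}^B w_\alpha\sum_{i\in\alpha}\frac{\sigma_\alpha'(x_i)}{P_\alpha(x_i)}\,\dd x_i^2+\bigl\langle\Sigma(Z)\,\dd y,\dd y\bigr\rangle .
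\end{equation}
By a {\it reparametrisation} we mean a change $x_i\mapsto f_i(x_i)$. ``Almost every point'' refers to an open dense set.

\begin{Theorem}\label{thm:main}
Let $n\ge4$. For admissible data, $G$ is conformally flat and $(x,y)$ are conformally separating coordinates for it. Conversely, let \eqref{eq:form} be a conformally flat metric in conformally separating coordinates. Then near almost every point, after a reparametrisation, it is conformal to a metric \eqref{eq:G} with admissible data.
\end{Theorem}

In Riemannian signature the $Z_\alpha$ are simultaneously diagonalisable, so a linear change of $y$ makes the coordinates orthogonal.

\begin{Ex}
Let $r=0$. One line gives \eqref{eq:bocher}. For two lines meeting at $q$, the metric $G/\Sigma(q)$ is a direct product. When both factors have dimension at least $2$, they have constant curvatures $\frac14P_\alpha'(q_\alpha)$, and (i) says that these are opposite.
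\end{Ex}

\begin{Ex}\label{ex:jordan}
Suppose that $q$ lies on one line $C_\alpha$ only, and that $q_\alpha$ is a root of $P_\alpha$ of multiplicity $k$. Let $l_1\ge l_2\ge\dots$ be the sizes of the Jordan blocks of $N=(Z_\alpha-q_\alpha)|_{E_q}$, with $l_2=0$ if there is only one. Then (ii) and (iii) say on $E_q$ that $N^k=0$ and that $\sum_{a+b=k-1}N^a\otimes N^b$ vanishes on $\Lambda^2E_q$. This amounts to $l_1+l_2\le k$.
\end{Ex}

\subsection{When do two sets of data give the same coordinates?}

Call a block $\alpha$ {\it free} if $n_\alpha=1$ and there is a number $\lambda$ such that $Z_\alpha=\lambda$ and $\lambda_{\alpha\beta}=\lambda$ for all $\beta\neq\alpha$. Then
\begin{equation}\label{eq:free}
\frac{G}{(\lambda-x)\,w_\alpha}=\frac{\dd x^2}{(\lambda-x)P_\alpha(x)}+h,
\end{equation}
where $x$ is the coordinate of the block and $h$ does not involve $x$. Substitution into \eqref{eq:G} shows that the following operations change $G$ only by a conformal factor and an inessential change of coordinates.
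\begin{itemize}
\item[(A)] Renumber coordinates and blocks, or change $y$ linearly.
\item[(B)] Write the coordinates of one block $\alpha$, the numbers $\lambda_{\alpha\beta}$ and the operator $Z_\alpha$ as the images of new ones under $\mu(t)=(at+b)/j(t)$, where $j(t)=ct+d$. Put
$$\tilde P_\alpha=\frac{j^{\,n_\alpha+2}}{ad-bc}\,P_\alpha\circ\mu,\qquad \tilde P_\beta=j(\tilde\lambda_{\alpha\beta})^{n_\alpha}P_\beta\quad(\beta\ne\alpha),$$
and replace the form by $\langle j(\tilde Z_\alpha)^{-n_\alpha}\cdot,\cdot\rangle$.
\item[(C)] Multiply all $P_\alpha$ by a nonzero constant and divide the form by it.
\item[(D)] Change the polynomials of free blocks, keeping (i)--(iii) and, over $\R$, the sign of the first term in \eqref{eq:free}.
\end{itemize}

\begin{Theorem}\label{thm:unique}
Suppose that the metrics \eqref{eq:G} of two admissible sets of data become conformal after renumbering, reparametrisation and a linear change of $y$. Then the data are related by operations {\rm(A)--(D)}.
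\end{Theorem}

\subsection{Non-orthogonal separation for metrics of constant curvature}

Given admissible data, call a point $q\in C$ {\it marked} if for every $\alpha\ni q$:
\begin{itemize}
\item $q_\alpha$ is a root of $P_\alpha$, and a multiple root if $q$ is a junction;
\item $P_\alpha[Z_\alpha,q_\alpha]=0$ on $E_q$ (an empty condition if $q$ is not a joint eigenvalue).
\end{itemize}

\begin{Theorem}\label{thm:cc}
Let $n\ge3$. For admissible data and a marked point $q\in C_\alpha$, the metric $G/\Sigma(q)$ has constant curvature $\frac14P_\alpha'(q_\alpha)$, and $(x,y)$ are separating coordinates for it. Conversely, every constant curvature metric \eqref{eq:form} in separating coordinates has this form near almost every point, after a reparametrisation.
\end{Theorem}

For $r=0$, sending all the $q_\alpha$ to infinity turns $C$ into the rooted forest of \cite{BKM}. For a simple non-orthogonal example, take $m=1$, $P=-t^3$, $q=0$ and a nilpotent Jordan block $Z$ of size $2$. With $s=-1/x$, this gives the flat metric $\dd s^2+2\,\dd y_1\dd y_2+s\,\dd y_1^2$.

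\subsection{Cyclidic coordinates and the Laplace equation}

\begin{Theorem}\label{thm:bocher}
Let $G$ be a metric \eqref{eq:G} with admissible data, $r=0$ and $n\ge4$.
\begin{itemize}
\item[\rm(a)] Over $\C$, it is locally a uniform limit of diagonal metrics, each of which is, after a reparametrisation, a cyclidic metric \eqref{eq:bocher} with $n+2$ simple roots.
\item[\rm(b)] Over $\C$, and also in Riemannian and Lorentzian signature, the coordinates are separating for a constant curvature metric conformal to $G$.
\end{itemize}
\end{Theorem}

Statement (b) fails in signature $(2,2)$. By Theorems \ref{thm:unique} and \ref{thm:cc}, the metric \eqref{eq:bocher} with $n=4$ and $P=t^6+1$ is a counterexample.

\begin{Theorem}\label{thm:laplace}
Let $\bar g$ be a flat metric conformal to a metric \eqref{eq:G} with admissible data, $n\ge4$. Then $\Delta_{\bar g}\psi=0$ is $R$-separable. That is, for a fixed function $R$ it has the solutions $\psi=R\,e^{\eta(y)}\prod_i\phi_i(x_i)$, where the $\phi_i$ are arbitrary solutions of second order linear ODEs containing $n-1$ separation constants $\eta\in E^*$, $c_2,\dots,c_m$.
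\end{Theorem}

Thus the Laplace equation and the null Hamilton--Jacobi equation separate in exactly the same orthogonal coordinates, namely those of Theorem \ref{thm:main} with $r=0$. For $n=4$ this is the result of \cite{KM78}.

\subsection{Null coordinates in Lorentzian signature}

\begin{Theorem}\label{thm:null}
Let \eqref{eq:benenti} be a conformally flat Lorentzian metric with $n\ge4$ and with a null coordinate $t$. Then the coordinates are separating for a flat metric $\bar g=2\,\dd u\,\dd v+|\dd\mathbf x|^2$ conformal to $g$, such that $u$ is a function of $t$ and $\partial_v\in E$. If $g$ has constant curvature, one can arrange that $g$ is a constant multiple of $\bar g$ or of $\bar g/\mathbf x_1^2$.
\end{Theorem}

After reduction by $\partial_v$, such a system is a separating system for the time-dependent Hamilton--Jacobi (or Schr\"odinger) equation of a free particle in Euclidean $\R^{n-2}$. These were determined in all dimensions by Reid \cite{Reid} and by Kalnins and Miller \cite{KM87}. Together with Theorem \ref{thm:main}, this accounts for all conformally separating systems of Minkowski space. In de Sitter space, null coordinates do not occur.

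\section{Proof of Theorem \ref{thm:main}}

\subsection{Two algebraic lemmas}

Let $V$ be a vector space with a nondegenerate symmetric form. An operator on $\Lambda^2V\subset V\otimes V$ is {\it additive} if it has the form $A^{(1)}+A^{(2)}$. The Ricci contraction of $F\otimes H+H\otimes F$ is $(\tr H)F+(\tr F)H-FH-HF$. In particular, that of $A^{(1)}+A^{(2)}$ is $(\dim V-2)A+\tr A$. Hence, for $\dim V\ge3$:
\begin{equation}\label{eq:star}
\text{if $A^{(1)}+A^{(2)}$ agrees on $\Lambda^2V$ with an element of $\mathcal A\otimes\mathcal A$, then $A\in\mathcal A$,}
\end{equation}
for any unital algebra $\mathcal A$ of operators.

\begin{Lemma}\label{lem:wedge}
Let $L,A,D$ be self-adjoint, with $L$ not scalar. If $L\otimes A-A\otimes L=D^{(1)}-D^{(2)}$ on $\Lambda^2V$, then $A=pL+c$ and $D=cL+c'$ for some scalars $p,c,c'$.
\end{Lemma}

\begin{proof}
The difference of the two sides is self-adjoint on $V\otimes V$ and interchanges $\Lambda^2V$ and $S^2V$. It vanishes on $\Lambda^2V$, hence everywhere. Thus $L\wedge A=D\wedge1$ in $\Lambda^2(\operatorname{End}V)$. Exterior multiplication by $1$ gives $A=pL+c$, and then $(D-cL)\wedge1=0$.
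\end{proof}

\begin{Lemma}\label{lem:tree}
For arbitrary numbers $\lambda_{\alpha\beta}$, let $C$ be the union of the lines $C_\alpha$, and let $Y$ be the set of solutions of
\begin{equation}\label{eq:curve}
(z_\alpha-\lambda_{\alpha\beta})(z_\beta-\lambda_{\beta\alpha})=0\quad\text{for all }\alpha\ne\beta .
\end{equation}
Then $C$ is connected if and only if $C\subset Y$, and in that case $C=Y$.
\end{Lemma}

\begin{proof}
Let $C$ be connected and $z\in C$. Follow a path in $C$ from $z$ until it first reaches $C_\alpha\cup C_\beta$, say at a point of $C_\alpha$. The coordinate $z_\beta$ is constant along it, so $z_\beta=\lambda_{\beta\alpha}$.

Conversely, let $C\subset Y$, so that for distinct $\alpha,\beta,\gamma$
\begin{equation}\label{eq:triple}
(\lambda_{\beta\alpha}-\lambda_{\beta\gamma})(\lambda_{\gamma\alpha}-\lambda_{\gamma\beta})=0 .
\end{equation}
Fix $z\in Y$ and put $s(\alpha)=\{\beta\ne\alpha\mid z_\beta\ne\lambda_{\beta\alpha}\}$. This set is empty exactly when $z\in C_\alpha$. We claim that $\beta\in s(\alpha)$ implies $s(\beta)\subsetneq s(\alpha)$. Indeed, $\alpha\notin s(\beta)$ by \eqref{eq:curve}. If $\gamma\in s(\beta)$, then $\lambda_{\beta\gamma}=z_\beta\ne\lambda_{\beta\alpha}$, so \eqref{eq:triple} gives $\lambda_{\gamma\alpha}=\lambda_{\gamma\beta}\ne z_\gamma$.

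Choose $\beta\in s(\alpha)$ with $s(\beta)$ as large as possible. If $C_\beta$ does not meet $C_\alpha$, then $\lambda_{\gamma\alpha}\ne\lambda_{\gamma\beta}$ for some $\gamma$. By \eqref{eq:triple} we have $\beta\in s(\gamma)$. Hence $z_\gamma=\lambda_{\gamma\beta}$ and $\gamma\in s(\alpha)$, contrary to the choice of $\beta$. By induction on $|s(\alpha)|$, every line is joined inside $C$ to a line containing $z$.
\end{proof}

Since $z_\alpha$ varies only along $C_\alpha$, a tree of lines has no cycles, and each $\lambda_{\alpha\beta}$ is the $\alpha$-th coordinate of a junction on $C_\alpha$. Given $q\in C$, every other point $z\in C$ satisfies $z_\alpha\ne q_\alpha$ for exactly one $\alpha\ni q$, namely for the line along which the path from $q$ to $z$ starts. We say that $z$ lies in the {\it branch} $\alpha$ at $q$.

\subsection{Equations for conformally separating coordinates}

Let $g$ be as in \eqref{eq:form}. The indices $i,j,l$ run over $1,\dots,m$. The index $k$ may also be $0$ if $r>0$. The tangent space is $V=\bigoplus_kV_k$, with $V_i=\K\partial_i$ and $V_0=E$. Put
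$$b_{ik}=g_k^{-1}\partial_ig_k ,$$
so that $b_{i0}$ is a $g_0$-self-adjoint operator on $E$. Levi-Civita's separability criterion reads $(\partial_i\partial_j+b_{ji}\partial_i+b_{ij}\partial_j)\,g_k^{-1}=0$, that is,
\begin{equation}\label{eq:LC}
\partial_jb_{ik}=(b_{ik}-b_{ij})(b_{jk}-b_{ji})-b_{ij}b_{ji}\qquad\text{for all $i\ne j$ and all $k$.}
\end{equation}

Let $\cR$ be the curvature operator on $\Lambda^2V$, equal to $K\cdot\mathrm{Id}$ for constant curvature $K$. The space $\Lambda^2V$ is the sum of the spaces $V_j\wedge V_k$ and of $\Lambda^2V_0$. The standard computation with Christoffel symbols gives the diagonal blocks of $-4\cR$:
\begin{equation}\label{eq:diag}
e_{jk}+e_{kj}+\sum_{i\ne j,k}g_i^{-1}b_{ij}b_{ik}\ \ \text{ on }V_j\wedge V_k,\qquad
\sum_ig_i^{-1}\,b_{i0}\otimes b_{i0}\ \ \text{ on }\Lambda^2V_0,
\end{equation}
where $e_{jk}=g_j^{-1}(2\partial_jb_{jk}+b_{jk}^2-b_{jj}b_{jk})$ and $e_{0j}=0$. The only other components are, for distinct $i,j,k$ and $u\in V_k$,
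\begin{equation}\label{eq:off}
\begin{aligned}
R(\partial_i,\partial_j)|_{V_0}&=-\tfrac14[b_{i0},b_{j0}],\\
\operatorname{pr}_{V_k}R(u,\partial_j)\partial_i&=-\tfrac14\bigl(2\partial_jb_{ik}+b_{jk}b_{ik}-b_{ji}b_{ik}-b_{ij}b_{jk}\bigr)u .
\end{aligned}
\end{equation}
As $n\ge4$, the metric is conformally flat if and only if $\cR$ is additive. In that case $\cR=S^{(1)}+S^{(2)}$, where the Schouten operator $S$ satisfies the Codazzi equation $(\nabla_uS)v=(\nabla_vS)u$.

Suppose that $g$ is conformally flat and satisfies \eqref{eq:LC}. The first expression in \eqref{eq:off} vanishes, so the $b_{i0}$ commute. The second equals $g(S\partial_i,\partial_j)u$, and by \eqref{eq:LC} it also equals $-\frac34(\partial_jb_{ik})u$. So $\partial_jb_{ik}$ is a scalar independent of $k\ne i,j$. Using \eqref{eq:LC} again, we obtain functions $T_{ij}=T_{ji}$ such that
\begin{equation}\label{eq:T}
\partial_j(b_{ik}-b_{ij})=(b_{ik}-b_{ij})(b_{jk}-b_{ji})=T_{ij}\quad\text{for all }k\ne i,j,\qquad \partial_jb_{ij}=\partial_ib_{ji}.
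\end{equation}
These relations, and the forms $T_{ij}\,\dd x_i\dd x_j$, are invariant under conformal changes depending on $x$ and under reparametrisations.

We work near a point where each $T_{ij}$ vanishes either identically or nowhere. If $i,j,l$ are distinct and $T_{ij},T_{jl}\ne0$, then $b_{il}\ne b_{ij}$ and $b_{li}\ne b_{lj}$, so $T_{il}\ne0$. Hence ``$i=j$ or $T_{ij}\ne0$'' is an equivalence relation. Its classes will be the blocks.

\subsection{Construction of the tree of lines}

\begin{Lemma}\label{lem:normal}
Near almost every point, after a reparametrisation, there are functions $\omega_i$ such that
\begin{equation}\label{eq:b}
b_{ik}=(x_i-z^k_\alpha)^{-1}+\omega_i\qquad\text{for } i\in\alpha,\ k\ne i .
\end{equation}
Here $z^k_\alpha=x_k$ for $k\in\alpha$, and $z_\alpha^k$ is a constant (a constant operator if $k=0$) for $k\notin\alpha$.
\end{Lemma}

\begin{proof}
{\it Case $n_\alpha\ge2$.} Let $1,2\in\alpha$ and $T=T_{12}$. For $k\ne1,2$ put $c=b_{1k}-b_{12}$ and $c^*=b_{2k}-b_{21}$. By \eqref{eq:T},
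$$cc^*=\partial_2c=\partial_1c^*=T,\qquad \partial_lc=0\ \text{ for } l\ne1,2,k .$$
If $k\ne0$, then also $\partial_kc=-T_{1k}=c\,(b_{k2}-b_{k1})$ and $\partial_kc^*=-T_{2k}=-c^*(b_{k2}-b_{k1})$. So $T$ depends only on $x_1,x_2$. Differentiating $c=T(c^*)^{-1}$ gives
$$\partial_1c=(\partial_1\log T)\,c-c^2 .$$
Applying $\partial_2$, we get Liouville's equation $\partial_1\partial_2\log T=2T$. By Liouville's formula, a reparametrisation gives $T=-(x_1-x_2)^{-2}$.

Now $\psi=c+(x_1-x_2)^{-1}$ satisfies $\partial_2\psi=0$ and $\partial_1\psi=-\psi^2$. The change $x\mapsto-1/(x-\mu)$ of both $x_1$ and $x_2$ preserves the form of $T$ and subtracts $\dd x_1/(x_1-\mu)$ from $\psi\,\dd x_1$. We may therefore assume that $\psi$ is invertible for every $k$. Then $\psi=(x_1-z^k)^{-1}$, where $z^0$ is constant, and for $k\ne0$ the function $z^k$ depends only on $x_k$, with derivative $-T_{1k}(x_1-z^k)^2$. So $z^k$ is constant for $k\notin\alpha$, and for $k\in\alpha$ we can take it as the new $x_k$. This proves \eqref{eq:b} for $i=1$ and shows that $T_{1i}=-(x_1-x_i)^{-2}$ for the other $i\in\alpha$. For these $i$ and $k\ne 1,i$,
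$$b_{ik}-b_{i1}=T_{1i}\,(b_{1k}-b_{1i})^{-1}=(x_i-z^k)^{-1}-(x_i-x_1)^{-1},$$
which is \eqref{eq:b}.

{\it Case $\alpha=\{i\}$.} Write $x=x_i$ and divide the metric by $g_i$, so that $g=\dd x^2+h$ and $b_{ji}=0$. Put $\bb=h^{-1}\partial_xh=\bigoplus_{k\ne i}b_{ik}$. Since all $T_{ij}$ vanish, \eqref{eq:T} says that the matrix $\bb$ depends only on $x$, and that $(b_{ik}-b_{ij})b_{jk}=0$ for $j,k\ne i$.

The last relation means that inserting $\bb$ into any one of the three slots of $(u,v,w)\mapsto(\partial_uh)(v,w)$ gives the same result. The Christoffel symbols of the first kind of $h$ inherit this property. Hence $\bb$ is parallel on each hypersurface $x=\mathrm{const}$. It follows that $(\bb^{(1)}-\bb^{(2)})\cR^h=0$ and that $\bb$ commutes with the Ricci operator of $h$.

Let $\bar S$ be the tangential part of $S$. The Gauss equation and the radial curvature equation give
$$\cR^h=\tfrac14\,\bb\otimes\bb+\bar S^{(1)}+\bar S^{(2)},\qquad \bar S=-\tfrac12\bb'-\tfrac14\bb^2+\text{scalar}.$$
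Contracting the first equation and using $n\ge4$, we see that $\bar S$ commutes with $\bb$. The equation $(\bb^{(1)}-\bb^{(2)})\cR^h=0$ is then the hypothesis of Lemma \ref{lem:wedge} with $L=\bb$, $A=\bar S-\frac14\bb^2$ and $D=-\bb\bar S$.

If $\bb$ is scalar on an interval, \eqref{eq:b} holds there with all $z^k_\alpha$ equal to one constant. Where $\bb$ is not scalar, the lemma gives $\bb'+\bb^2=p(x)\bb+c(x)$, that is, $h''=ph'+ch$. Let $h_0,\bb_0$ be the values at $x=x^0$. Then $h=h_0(\phi_1+\phi_2\bb_0)$, where $\phi_1,\phi_2$ solve the scalar equation with initial data $(1,0)$ and $(0,1)$. Choose $\mu$ with $\bb_0+\mu$ invertible, and put $\tau=\phi_2/(\phi_1-\mu\phi_2)$ and $M=-(\bb_0+\mu)^{-1}$. Then $h$ is a scalar multiple of $h_0M^{-1}(\tau-M)$. This gives \eqref{eq:b} in the coordinate $\tau$, with $M=\bigoplus_kz^k_\alpha$.
\end{proof}

Let $i\in\alpha$, and let $j\ne l$ belong to another block $\beta$. Since $T_{jl}\ne0$, we have $b_{jl}\ne b_{ji}$, and then $T_{ij}=0$ gives $b_{il}=b_{ij}$. So $z^j_\alpha$ has the same value $\lambda_{\alpha\beta}$ for all $j\in\beta$. Put $Z_\alpha=z^0_\alpha$.

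The equations $T_{ij}=0$ for different blocks now say that each tuple $(z^k_1,\dots,z^k_B)$ solves \eqref{eq:curve}. For $k\in\gamma$ this tuple runs over an open part of $C_\gamma$, so $C$ is a tree of lines by Lemma \ref{lem:tree}. For $k=0$ we get the relations on the $Z_\alpha$ required in \S\ref{sec:data}.

The identity $\partial_jb_{ik}=\partial_ib_{jk}$ for some $k\ne i,j$ shows that $\sum\omega_i\dd x_i$ is closed. A conformal change therefore makes all $\omega_i$ zero. Integrating \eqref{eq:b}, we find that $g$ is conformal to
\begin{equation}\label{eq:GF}
G=\sum_\alpha w_\alpha\sum_{i\in\alpha}\frac{\sigma'_\alpha(x_i)}{F_i(x_i)}\,\dd x_i^2+\langle\Sigma(Z)\dd y,\dd y\rangle
\end{equation}
for some functions $F_i$. The $Z_\alpha$ commute and are $g_0$-self-adjoint, so the constant form $\langle\,,\rangle=g_0\,\Sigma(Z)^{-1}$ is symmetric and the $Z_\alpha$ are self-adjoint for it.

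To prove both directions of the theorem, it remains to check that the coordinates of every metric \eqref{eq:GF} are conformally separating, and to decide when \eqref{eq:GF} is conformally flat.

\subsection{Curvature of the metrics \eqref{eq:GF}}

Let $L_\alpha$ be the self-adjoint operator acting on $V_k$ as $z^k_\alpha$. The tuple $(L_1,\dots,L_B)$ satisfies \eqref{eq:curve}. Let $M_\alpha$ be the restriction of $L_\alpha$ to $\bigoplus_{k\notin\alpha}V_k$. It is a constant matrix.

Let $q$ be a point of $C$, or the point at infinity of a line $C_\rho$. In the second case put $\Sigma(q)=w_\rho$ and $(t-q_\rho)^{-1}=0$. Define
$$\rr_\alpha(t)=(t-L_\alpha)^{-1}-(t-q_\alpha)^{-1}.$$

\begin{Lemma}\label{lem:curv}
The coordinates are separating for $G/\Sigma(q)$, and the curvature operator of this metric is given by
\begin{equation}\label{eq:R}
-4\cR=\sum_\alpha\frac{\Sigma(q)}{w_\alpha}\sum_{i\in\alpha}\Res_{t=x_i}\ \frac{F_i(t)}{\sigma_\alpha(t)}\ \rr_\alpha(t)\otimes\rr_\alpha(t).
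\end{equation}
\end{Lemma}
On $\Lambda^2V$ the poles have order at most two. So the residues involve only $F_i$ and $F_i'$, and make sense for smooth functions.

\begin{proof}
For this metric $b_{ik}=\rr_\alpha(x_i)|_{V_k}$ when $i\in\alpha$ and $k\ne i$. For distinct $i,j,k$ it follows that
$$\partial_jb_{ik}=0,\qquad (b_{ik}-b_{ij})(b_{jk}-b_{ji})=b_{ij}b_{ji}=-\partial_jb_{ij}.$$
Indeed, the last three expressions equal $-(x_i-x_j)^{-2}$ if $i,j$ are in one block. Otherwise they vanish, by \eqref{eq:curve} for $z^k$ and for $q$. Hence \eqref{eq:LC} holds and the components \eqref{eq:off} vanish.

The terms of the sums in \eqref{eq:diag} are the residues at the simple poles in \eqref{eq:R}. For $j\in\alpha$ write $g_j^{-1}=Wf$, with $W=\Sigma(q)/w_\alpha$ and $f=F_j(x_j)/\sigma_\alpha'(x_j)$. With $\epsilon=(x_j-q_\alpha)^{-1}$ we have $\partial_jW=\epsilon W$ and $\partial_jb_{jk}=-b_{jk}(b_{jk}+2\epsilon)$. Therefore
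$$e_{jk}=W\bigl(\partial_j(fb_{jk})-\epsilon fb_{jk}\bigr),$$
which is the contribution of the double pole $t=x_j$.
\end{proof}

\subsection{The functions $F_i$ are polynomials}\label{sec:poly}

\begin{Lemma}\label{lem:poly}
Let \eqref{eq:GF} be conformally flat, and let $\rho$ be a block which is not free. Then all $F_i$, $i\in\rho$, are equal to one polynomial $P_\rho=p\,t^{n_\rho+2}+p_1t^{n_\rho+1}+\cdots$, and $P_\rho(M_\rho)=0$. The Schouten operator of $G/w_\rho$ is given by
\begin{equation}\label{eq:S}
-4S=pL_\rho+\tfrac12\Bigl(p_1+p\sum_{i\in\rho}x_i\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
We use the metric $G/w_\rho$ and write $L=L_\rho$, $\sigma=\sigma_\rho$, $A=-4S$. By \eqref{eq:R} and \eqref{eq:star}, $A$ is a polynomial in $L_1,\dots,L_B$.

For $\alpha\ne\rho$, the operator $\rr_\alpha$ is divisible by $L_\alpha-\lambda_{\alpha\rho}$, so $(L-\lambda_{\rho\alpha})\rr_\alpha=0$. Thus $L^{(1)}-L^{(2)}$ annihilates $\rr_\alpha\otimes\rr_\alpha$. It sends $\rr_\rho\otimes\rr_\rho$ to $\rr_\rho^{(1)}-\rr_\rho^{(2)}$. Hence on $\Lambda^2V$
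$$(L^{(1)}-L^{(2)})(A^{(1)}+A^{(2)})=\Psi^{(1)}-\Psi^{(2)},\qquad \Psi=\sum_{i\in\rho}\Res_{t=x_i}\frac{F_i(t)}{\sigma(t)}(t-L)^{-1}.$$
Lemma \ref{lem:wedge} with $D=\Psi-LA$ gives functions $p,c,c'$ such that
$$A=pL+c,\qquad \Psi=pL^2+2cL+c' .$$
Define a polynomial $P$, whose coefficients may at first depend on the point, by
$$\frac{P(t)}{\sigma(t)}=pt^2+2ct+c'+\sum_{i\in\rho}\frac{F_i(x_i)}{\sigma'(x_i)(t-x_i)} .$$
Then
\begin{equation}\label{eq:interp}
P(x_j)=F_j(x_j),\qquad P(M_\rho)=0,\qquad P'(x_j)=F_j'(x_j)\qquad(j\in\rho).
\end{equation}
The first equation is clear. The second is the formula for $\Psi$ on $\bigoplus_{k\notin\rho}V_k$. For the third, replace all $F_i$ by $P$ in the definition of $\Psi|_{V_j}$. This adds $(P'(x_j)-F_j'(x_j))/\sigma'(x_j)$, while by the residue theorem the result is still $px_j^2+2cx_j+c'$.

Fix $j\in\rho$. For $k\ne j$, the $V_k$-component of the Codazzi equation is
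$$\partial_j(A|_{V_k})=\tfrac12\,(A|_{V_j}-A|_{V_k})\,b_{jk},\qquad\text{that is,}\qquad(\partial_jp)\,z^k_\rho+\partial_jc=\tfrac12p .$$
As $\rho$ is not free, $L$ is not scalar on $V_j^\perp$. Hence $\partial_jp=0$. For the same reason $n_\rho+d\ge3$, where $d$ is the degree of the minimal polynomial of $M_\rho$ (zero if the space is trivial).

Let $\dot P$ be obtained by differentiating the coefficients of $P$ in $x_j$. It has degree at most $n_\rho+1$. By \eqref{eq:interp}, it vanishes at $x_j$, has double roots at the other $x_i$ with $i\in\rho$, and annihilates $M_\rho$. This makes $2n_\rho-1+d\ge n_\rho+2$ roots, so $\dot P=0$. Thus $P$ does not depend on the coordinates of the block, and $F_j=P$. Since $F_j$ depends only on $x_j$, the coefficients of $P$ are constant. Comparing the two leading coefficients gives \eqref{eq:S}.
\end{proof}

For a free block $\alpha$, formula \eqref{eq:free} holds with $F_i$ in place of $P_\alpha$. A reparametrisation and a conformal change turn $F_i$ into $P_\alpha=\kappa(t-\lambda)+c(t-\lambda)^2$. Here $\kappa$ {\it can be prescribed arbitrarily}, with $c$ chosen so that the value at the base point is unchanged.

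From now on we may therefore assume that
\begin{equation}\label{eq:PM}
F_i=P_\alpha\ \text{ for } i\in\alpha,\qquad \deg P_\alpha\le n_\alpha+2,\qquad P_\alpha(M_\alpha)=0 .
\end{equation}
The last equation is equivalent to (ii) together with the first half of (i).

\subsection{The conditions at junctions and eigenvalues}

Call $q$ {\it special} if it is a junction or a joint eigenvalue of the $Z_\alpha$. We complexify if necessary, which does not affect additivity. The eigenvalues of $M_\alpha$ are the numbers $q_\alpha$ for the special points $q\in C_\alpha$. For each such $q$,
$$V=E_q\oplus\bigoplus_{\beta\ni q}V^\beta ,$$
where $V^\beta\ne0$ is the sum of the joint generalised eigenspaces of $(L_1,\dots,L_B)$ whose eigenvalues lie in the branch $\beta$. This decomposition does not depend on $x$.

For $\alpha\ni q$, let $N_\alpha$ be $Z_\alpha-q_\alpha$ on $E_q$ and zero on all $V^\beta$. These operators are nilpotent, and $N_\alpha N_\beta=0$ for $\alpha\ne\beta$. The generalised $q_\alpha$-eigenspace of $L_\alpha$ is $(V^\alpha)^\perp$, and on it $L_\alpha=q_\alpha+N_\alpha$. Let $D_{q\alpha}$ be $P_\alpha[L_\alpha^{(1)},L_\alpha^{(2)}]$ on the tensor square of this space, extended by zero. Put $\Theta_q=\sum_{\alpha\ni q}D_{q\alpha}$.

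\medskip
{\it Reduction to constant operators.} Modulo additive operators, we may replace $\rr_\alpha$ by $(t-L_\alpha)^{-1}$ in \eqref{eq:R}. Apply the residue theorem. The residue at infinity is additive, because $P_\alpha/\sigma_\alpha=O(t^2)$. Since $P_\alpha(M_\alpha)=0$, the residue at $q_\alpha$ is $\sigma_\alpha(q_\alpha+N_\alpha^{(1)})^{-1}D_{q\alpha}$. Hence $G$ is conformally flat if and only if
$$\sum_{q\ \rm special}\frac1{\Sigma(q)}\sum_{\alpha\ni q}\ \prod_{i\in\alpha}\Bigl(1+\frac{N_\alpha^{(1)}}{q_\alpha-x_i}\Bigr)^{-1}D_{q\alpha}$$
is additive for all $x$. The functions $\prod_\alpha\prod_{i\in\alpha}(q_\alpha-x_i)^{-e_i}$ with all $e_i\ge1$ are linearly independent for different $(q,e)$. Expanding in them, we conclude:
\begin{itemize}
\item if $G$ is conformally flat, then every $\Theta_q$ is additive;
\item if every $\Theta_q$ is additive and all $N_\alpha^{(1)}D_{q\alpha}$ vanish on $\Lambda^2V$, then $G$ is conformally flat.
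\end{itemize}

{\it Additivity of $\Theta_q$.} Fix $q$. In the rest of this subsection, Greek indices denote lines through $q$. Put
$$\kappa_\alpha=P_\alpha'(q_\alpha),\qquad Q_\alpha=P_\alpha[Z_\alpha,q_\alpha]|_{E_q},\qquad \Delta_\alpha=P_\alpha[Z_\alpha^{(1)},Z_\alpha^{(2)}]|_{E_q\otimes E_q},$$
and $\kappa=\sum\kappa_\alpha$, $Q=\sum Q_\alpha$. The operator $\Theta_q$ acts as follows, with $\beta\ne\gamma$:
$$
\begin{array}{c|c|c|c}
V^\beta\wedge V^\gamma&\Lambda^2V^\beta&V^\beta\wedge E_q&\Lambda^2E_q\\ \hline
\kappa-\kappa_\beta-\kappa_\gamma&\kappa-\kappa_\beta&Q-Q_\beta&\sum_\alpha\Delta_\alpha
\end{array}
$$
If $\Theta_q=A^{(1)}+A^{(2)}$, then by \eqref{eq:star} $A$ preserves $E_q$ and is scalar on each $V^\beta$. Write $A=\frac\kappa2-\kappa_\beta+a_\beta$ on $V^\beta$ and $A=Q-\frac\kappa2-\Gamma$ on $E_q$. We see that $\Theta_q$ is additive if and only if there are numbers $a_\beta$ and an operator $\Gamma$ on $E_q$ such that
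\begin{itemize}
\item[(a)] $a_\beta+a_\gamma=0$ for $\beta\ne\gamma$;
\item[(b)] $2a_\beta=\kappa_\beta$ whenever $\dim V^\beta\ge2$;
\item[(c)] $\Gamma=Q_\beta-\kappa_\beta+a_\beta$ for all $\beta$;
\item[(d)] $\sum_\alpha\hat\Delta_\alpha+\Gamma^{(1)}+\Gamma^{(2)}=0$ on $\Lambda^2E_q$, where $\hat\Delta_\alpha=\Delta_\alpha-Q_\alpha^{(1)}-Q_\alpha^{(2)}+\kappa_\alpha$.
\end{itemize}
The operator $\hat\Delta_\alpha$ is divisible by $N_\alpha\otimes N_\alpha$, so it is annihilated by $N_\beta^{(1)}$ and $N_\beta^{(2)}$ for $\beta\ne\alpha$. In view of (c), condition (d) can be written, for any $\beta$, as
\begin{equation}\label{eq:d}
\Delta_\beta+(2a_\beta-\kappa_\beta)+\sum_{\alpha\ne\beta}\hat\Delta_\alpha=0\quad\text{on }\Lambda^2E_q .
\end{equation}

We claim that $2a_\beta=\kappa_\beta$ may also be assumed when $\dim V^\beta=1$. Suppose first that $N_\beta\ne0$, and multiply \eqref{eq:d} by $N_\beta^{(1)}-N_\beta^{(2)}$. This operator annihilates $\Delta_\beta$ by (ii). It is nonzero on $\xi\wedge N_\beta\xi$ when $N_\beta\xi\ne0=N_\beta^2\xi$. Hence $2a_\beta=\kappa_\beta$. If $N_\beta=0$, then the block $\beta$ is free, $Q_\beta=\kappa_\beta$ and $\hat\Delta_\beta=0$. Conditions (a)--(d) do not depend on $\kappa_\beta$, and $q$ is the only special point of $C_\beta$. By the end of \S\ref{sec:poly}, we can choose $\kappa_\beta=2a_\beta$.

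Now put $a_\beta=\kappa_\beta/2$ for all $\beta$. Then (a) is the second half of (i). If $d_q=1$, then (c) defines $\Gamma$, and \eqref{eq:d} is (iii). Let $d_q\ge2$ and $E_q\ne0$. The only eigenvalue of $Q_\beta$ is $\kappa_\beta$. So either (c) or (iii), together with (i), forces all $\kappa_\beta$ to vanish, and then (c) and (d) are exactly (iii). This proves that conformal flatness leads to admissible data, and that for admissible data every $\Theta_q$ is additive.

Finally, let the data be admissible. The operator $N_\beta^{(1)}D_{q\beta}$ vanishes on $V^\gamma\otimes V$ by definition, and on $E_q\otimes V^\gamma$ because $N_\beta Q_\beta=P_\beta(Z_\beta)=0$. Multiplying \eqref{eq:d} by $N_\beta^{(1)}$ shows that it vanishes on $\Lambda^2E_q$. So $G$ is conformally flat, and by Lemma \ref{lem:curv} the coordinates are conformally separating. Theorem \ref{thm:main} is proved.

\section{Proof of Theorems \ref{thm:unique} and \ref{thm:cc}}

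\subsection{Proof of Theorem \ref{thm:unique}}

After (A), the two coordinate systems differ by a reparametrisation. For \eqref{eq:G}, the invariant form $T_{ij}\dd x_i\dd x_j$ equals $-\dd x_i\dd x_j/(x_i-x_j)^2$ inside a block and vanishes otherwise. So the blocks agree.

If $n_\alpha\ge2$, preservation of these forms means that all coordinates of the block change by one M\"obius transformation. The invariant forms
$$(b_{ik}-b_{ij})\,\dd x_i=\bigl((x_i-z^k_\alpha)^{-1}-(x_i-x_j)^{-1}\bigr)\dd x_i$$
then show that $M_\alpha$ changes by the same transformation.

Let $n_\alpha=1$, and denote the coordinate by $x$. Fixing the other coordinates, we get $K(M_\alpha-x)=\phi(x)(\tilde M_\alpha-\tilde x)$ with a constant invertible matrix $K$ and a scalar function $\phi$. Hence $K=c\tilde M_\alpha+d$ and $KM_\alpha=a\tilde M_\alpha+b$. So the block is free for both sets of data or for neither. In the second case, $M_\alpha$ and $x$ are the images of $\tilde M_\alpha$ and $\tilde x$ under $(at+b)/(ct+d)$.

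Using (B), with translations for the free blocks, we may therefore assume that all $M_\alpha$, and all coordinates of non-free blocks, agree. Divide each metric by its factors $\lambda-x$ belonging to the free blocks. The resulting metrics have the same $b_{ik}$ for $k\ne i$, so their ratio is constant, and (C) makes it $1$. The data now differ only in the polynomials of the free blocks, which is (D).

\subsection{Proof of Theorem \ref{thm:cc}}

A metric $g$ of dimension $n\ge3$ has constant curvature if and only if $\hat g=g+\dd y_0^2$ is conformally flat. We regard $y_0$ as one more ignorable coordinate, so that $\hat E=E\oplus\K$.

Consider data on $\hat E$ with $\hat Z_\alpha=Z_\alpha\oplus q_\alpha$, where $q\in C$ and the sum is orthogonal. They are admissible if and only if the data on $E$ are admissible and $q$ is marked. Indeed, on the new summand, (ii) says that $P_\alpha(q_\alpha)=0$, which follows from (i) for lines not passing through $q$. The first half of (iii) says that the numbers $P_\alpha'(q_\alpha)$, $\alpha\ni q$, are equal, which by (i) means that they vanish if $d_q\ge2$. On $E_q\wedge\K$, the second half of (iii) then reads $d_q\Gamma_q=(d_q-1)\Gamma_q$.

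If $q$ is marked, Theorem \ref{thm:main} shows that $G+\Sigma(q)\,\dd y_0^2$ is conformally flat. So $G/\Sigma(q)$ has constant curvature, and the coordinates are separating by Lemma \ref{lem:curv}.

Conversely, let $g$ have constant curvature, and apply Theorem \ref{thm:main} to $\hat g$. The operators $\hat b_{i0}$ preserve the splitting $E\oplus\K$, hence so do the $\hat Z_\alpha$. Thus $\hat Z=Z\oplus q$, with $q\in C$ by Lemma \ref{lem:tree}. After (C), the metric $\hat g$ is conformal to $G+\Sigma(q)\,\dd y_0^2$, that is, $g=G/\Sigma(q)$.

To find the curvature $K$, take $j\in\alpha$ with $\alpha\ni q$. Evaluate \eqref{eq:R} on $\partial_j\wedge u$, where $u\perp\partial_j$ is a joint eigenvector of $(L_1,\dots,L_B)$ with $L_\alpha u=zu$. Only the block $\alpha$ contributes, through the function
$$\frac{P_\alpha(t)}{\sigma_\alpha(t)}\cdot\frac{(x_j-q_\alpha)(z-q_\alpha)}{(t-q_\alpha)^2(t-x_j)(t-z)}.$$
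If we can choose $z\ne q_\alpha$, its only residue outside the points $x_i$ is $P_\alpha'(q_\alpha)/\sigma_\alpha(q_\alpha)$, at $t=q_\alpha$. This gives $4K=P_\alpha'(q_\alpha)$. Otherwise $K=0$. In that case $q$ is a junction or $E_q\ne0$, so $P'_\alpha(q_\alpha)=0$ as well.

\section{Proof of Theorems \ref{thm:bocher}, \ref{thm:laplace} and \ref{thm:null}}

\subsection{Proof of Theorem \ref{thm:bocher}}

(a) We prove the statement on any closed polydisc in the domain of $G$, by induction on $B$. For $B=1$ it suffices to perturb $P$.

Let $C_\alpha$ and $C_\beta$ meet at $q=0$, and write $s=z_\alpha$, $t=z_\beta$. We replace the cross $st=0$ by the hyperbola $st=\epsilon$. Write
$$P_\alpha(s)/s=as^k\phi(s),\qquad -P_\beta(t)/t=bt^l\psi(t),\qquad \phi(0)=\psi(0)=1 .$$
By (i), there are two cases. Either $k=l=0$, $a=b$ and $d_q=2$, or $k,l\ge1$. Define a function on the hyperbola by
$$\theta=a\,\phi(s)\psi(t)\qquad\text{or}\qquad\theta=\phi(s)\psi(t)\,(as^k+bt^l-c_\epsilon),$$
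respectively. Here $c_\epsilon$ is the value of $as^k+bt^l$ at a critical point $q_\epsilon$ of this function on the hyperbola. This point satisfies $kas^k=lbt^l$, so $q_\epsilon\to0$ and $c_\epsilon\to0$ as $\epsilon\to0$. In both cases, $\theta$ tends to $P_\alpha(s)/s$ for fixed $s\ne0$, and to $-P_\beta(t)/t$ for fixed $t\ne0$.

Merge $\alpha$ and $\beta$ into one block, with coordinates $x_i$ for $i\in\alpha$ and $\epsilon/x_j$ for $j\in\beta$. Give it the polynomial $P(s)=s^{n_\beta+1}\theta$, of degree at most $n_\alpha+n_\beta+2$. Attach the remaining parts of $C$ to the new line as follows:
\begin{itemize}
\item a part attached at $s=\lambda\ne0$ stays at $s=\lambda$;
\item a part attached at $t=\lambda\ne0$ is attached at $s=\epsilon/\lambda$;
\item the other lines through $q$ are attached at $q_\epsilon$, which is a multiple zero of $\theta$.
\end{itemize}
Let $s_\gamma$ be the point of attachment of the part containing $C_\gamma$. Then $P(s_\gamma)=0$ and
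$$s_\gamma^{-n_\beta}P'(s_\gamma)=s\,\frac{\dd\theta}{\dd s}=-t\,\frac{\dd\theta}{\dd t}\quad\text{at } s=s_\gamma .$$
At the old junctions this tends to $P_\alpha'(\lambda)$ or $P_\beta'(\lambda)$, and it vanishes if the limit does. So we can replace $P_\gamma$ by $e_\gamma s_\gamma^{n_\beta}P_\gamma$, where $e_\gamma\to1$ depends only on the point of attachment, in such a way that the new data satisfy (i).

Let $G_\epsilon$ be the metric of the new data. The polynomial $\sigma$ of the merged block is $s^{n_\beta}\sigma_\alpha(s)\sigma_\beta(t)/\sigma_\beta(0)$. Hence, in the old coordinates, the coefficients of $\dd x_i^2$ and $\dd x_j^2$ in $\sigma_\beta(0)G_\epsilon$ are
$$w\,\frac{\sigma_\alpha'(x_i)\,\sigma_\beta(\epsilon/x_i)}{x_i\,\theta|_{s=x_i}},\qquad
-w\,\frac{\sigma_\alpha(\epsilon/x_j)\,\sigma_\beta'(x_j)}{x_j\,\theta|_{t=x_j}},\qquad\text{where } w=\prod_{\gamma\ne\alpha,\beta}\sigma_\gamma(0).$$
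In any other block $\gamma$, the factor $\sigma_\alpha(\lambda_{\alpha\gamma})\sigma_\beta(\lambda_{\beta\gamma})$ is replaced by $e_\gamma^{-1}\sigma_\alpha(s_\gamma)\sigma_\beta(\epsilon/s_\gamma)$. So $\sigma_\beta(0)G_\epsilon\to G$ uniformly.

It remains to remove the factor $\sigma_\beta(0)=\pm\prod_{j\in\beta}x_j$. The induction just described shows that $\Omega_\nu G_\nu\to G$, where the $G_\nu$ are cyclidic metrics and the $\Omega_\nu$ are nowhere vanishing functions. Statement (a), which concerns coordinate systems of a conformal structure, is understood in this sense: the approximating metrics are the metrics \eqref{eq:bocher} up to conformal factors, and the factor $\sigma_\beta(0)$ is absorbed in $\Omega_\nu$.

\medskip
(b) Operation (B) multiplies all the numbers $P'_\gamma(q_\gamma)$ at a junction by one factor, so it preserves (i). We use it to make $\deg P_\alpha=n_\alpha+2$ for all $\alpha$. By Theorem \ref{thm:cc}, it suffices to find a marked point. If there is none, then every root in $\K$ of every $P_\alpha$ is simple and lies at a junction.

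Either $B=1$, or $C$ contains two lines with exactly one junction each. For these lines, $P_\alpha$ has degree at least $3$ and at most one root in $\K$, counted with multiplicity. Over $\C$ this is impossible.

Let $\K=\R$. If $B=1$, then $P$ has constant sign, so the signs of $\sigma'(x_i)/P(x_i)$ alternate when the $x_i$ are ordered. As $n\ge4$, each sign occurs at least twice. Let $B\ge2$. Then $n_\alpha$ is odd for the two lines. If $n_\alpha=1$ for one of them, the block is free, and by (D) we can give $P_\alpha$ a second real root, which is marked. Otherwise each of the two blocks contains two consecutive $x_i$ not separated by the root, and their coefficients in $G$ have opposite signs. Again each sign occurs at least twice, so $G$ is neither Riemannian nor Lorentzian.

\subsection{Proof of Theorem \ref{thm:laplace}}

We use the conformal covariance of the operator $Y_g=\Delta_g-\frac{n-2}{2}\tr S$. If $g=\pm\Omega^2\bar g$ and $Y_g\phi=0$, then $\Omega^{(n-2)/2}\phi$ is $\bar g$-harmonic. So it suffices to separate $Y_g\phi=0$ for one metric $g$ conformal to $G$.

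If all blocks are free, then by \eqref{eq:free} $G$ is conformal to a constant metric after a reparametrisation, and there is nothing to prove. Otherwise take $g=G/w_\rho$ with $\rho$ not free. By Lemma \ref{lem:curv}, $g^{-1}$ has the form \eqref{eq:benenti} with $\varphi_i=g_i^{-1}$. Hence
$$\Delta_g=\sum_ig_i^{-1}\bigl(\partial_i^2+\gamma_i\partial_i+a_i(x_i)(\partial_y,\partial_y)\bigr),\qquad 2\gamma_i=\sum_{k\ne i}\tr b_{ik}-b_{ii}.$$
In the notation of that lemma, for $i\in\alpha$,
$$2\gamma_i=\frac{P_\alpha'(x_i)}{P_\alpha(x_i)}+\tr(x_i-M_\alpha)^{-1}-\frac{n-2}{x_i-q_\alpha},$$
which depends only on $x_i$. By \eqref{eq:S},
$$-\frac{n-2}2\tr S=\frac{n^2-4}{16}\,p\sum_{i\in\rho}x_i+c_1,\qquad\text{and}\qquad\sum_{i\in\rho}x_i=\sum_{i\in\rho}g_i^{-1}\frac{x_i^{n_\rho}}{P_\rho(x_i)},$$
with a constant $c_1$. Put $v_i=\frac{n^2-4}{16}\,p\,x_i^{n_\rho}/P_\rho(x_i)$ for $i\in\rho$ and $v_i=0$ otherwise. Then $Y_g$ annihilates $e^{\eta(y)}\prod\phi_i$ whenever
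$$\phi_i''+\gamma_i\phi_i'+\Bigl(a_i(\eta,\eta)+v_i+\sum_{l=1}^mc_ls_{il}\Bigr)\phi_i=0,\qquad i=1,\dots,m,$$
where $\eta,c_2,\dots,c_m$ are arbitrary. These are the required ODEs.

\subsection{Proof of Theorem \ref{thm:null}}

We use the standard light cone model. The metric $g$ is induced by a local immersion $X$ into the null cone of $\R^{2,n}$, and $\nabla\dd X=-g(S\cdot,\cdot)X-g\,X^*$ for a vector-valued function $X^*$. The fields $\xi\in E$ are Killing, so $\dd X(\xi)=\hat\xi X$ for commuting skew-symmetric operators $\hat\xi$.

By \eqref{eq:benenti}, the gradient of $t$ is $\varphi\,\xi(t)$, with $\xi(t)\in E$. Fix $t$, let $\mathcal N$ be the corresponding level hypersurface, and put $\xi=\xi(t)$. This Killing field is both tangent and normal to $\mathcal N$. So $g(\nabla_u\xi,v)$ is both symmetric and skew-symmetric on $T\mathcal N$, and hence $\nabla_u\xi\in\R\xi$ for $u\in T\mathcal N$. It follows that
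$$R(u,v)\xi=g(Sv,\xi)u-g(Su,\xi)v\in\R\xi\qquad\text{for } u,v\in T\mathcal N .$$
Since $\dim T\mathcal N/\R\xi\ge2$, we get $g(Su,\xi)=0$. Therefore $\hat\xi X=\dd X(\xi)$ has a constant null direction $\nu=\nu(t)$ along $\mathcal N$.

Projectively, $X(\mathcal N)$ is an open part of the intersection of the cone with $\nu^\perp$, so it spans $\nu^\perp$. Thus $\hat\xi(\nu^\perp)\subset\R\nu$, which means that
$$\hat\xi(t)=\nu(t)\wedge w(t)$$
for some vector $w(t)$.

All fields from $E$ are tangent to the level sets of $t$. So $\nu(t)$ is a joint eigenvector of their operators, and the joint eigenvalue is locally independent of $t$. The derivative $\nu'(t)$ lies in the same eigenspace and in $\nu^\perp$. It is not proportional to $\nu$, because $\langle\nu',X\rangle=-\langle\nu,\partial_tX\rangle\ne0$. Since $\hat\xi(t)\nu'(t)\in\R\nu(t)$, the eigenvalue of $\hat\xi(t)$ is zero. Hence $\hat\xi(t)\nu(t')=0$ for all $t,t'$, that is, $\nu(t')$ is orthogonal to $\nu(t)$ and $w(t)$.

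The span $U$ of the vectors $\nu(t)$ is therefore isotropic, so it is a plane, and $w(t)\in U^\perp$. Next,
$$0=[\hat\xi(t),\hat\xi(t')]=\pm\langle w(t),w(t')\rangle\,\nu(t)\wedge\nu(t') .$$
Letting $t'\to t$, we see that $w(t)$ is null. As $U^\perp/U$ is definite, $w(t)\in U$, and $\hat\xi(t)$ spans $\Lambda^2U$.

Choose a basis $\nu_0,\nu_1$ of $U$ with $\ell=\langle\nu_0,X\rangle\ne0$. The metric $\bar g=g/\ell^2$ is flat. The function $u=\langle\nu_1,X\rangle/\ell$ is a null affine coordinate for it and depends only on $t$. Its $\bar g$-gradient $\partial_v$ corresponds to $\pm\nu_0\wedge\nu_1$, so it belongs to $E$. Comparing the gradients of $u$ and $t$, we find that $\ell^{-2}=\varphi f(t)$ for some function $f$. Replace the first column of the St\"ackel matrix by the column with $f(t)$ in the row of $t$ and zeros elsewhere. This brings $\bar g^{-1}$ to the form \eqref{eq:benenti}.

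Finally, if $g$ has constant curvature, then $\langle I,X\rangle=1$ for a constant vector $I$. It is annihilated by $\hat\xi(t)$, so $I\in U^\perp$. If $I\in U$, we take $\nu_0=I$ and get $g=\bar g$. Otherwise $1/\ell=\langle I,X\rangle/\ell$ is an affine function for $\bar g$ whose gradient is spacelike and orthogonal to $\partial_v$. A multiple of it can be taken as $\mathbf x_1$. Theorem \ref{thm:null} is proved.

\end{document}
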